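\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Existence of nonlinear Rayleigh waves of permanent form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homogeneous hyperelastic half-space with a free surface can carry smooth periodic surface waves which travel without changing shape. The waves solve the exact equations of finite elasticity. In the isotropic case, they are obtained for all Poisson ratios outside a countable set, arbitrary third-order constants and suitable large fourth-order constants. In the anisotropic case, we find an open set of second- and third-order constants for which a whole curve of such waves bifurcates from the state of rest.
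\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a homogeneous elastic solid of unit density which fills the half-space $\{y>0\}$, the coordinates being $(x_1,x_2,x_3)=(x,y,x_3)$. For a displacement $u(t,x,y)\in\RR^3$ independent of $x_3$, the equations of motion with a traction-free surface are
\begin{equation}\label{E1}
\begin{cases}
\partial_t^2u=\operatorname{div} DW(\nabla u),& y>0,\\
DW(\nabla u)\,\mathbf e_2=0,& y=0.
\end{cases}
\end{equation}
Here $H=\nabla u=(\partial_xu,\partial_yu)$ is a $3\times2$ matrix, completed by a zero column when needed. The stored energy is frame indifferent, that is,
$$
W(H)=\cW\Big(e(H)+\frac12H^TH\Big),\qquad e(H)\triangleq\frac12(H+H^T).
$$
We assume that $\cW$ is real analytic near the zero strain, with Taylor expansion
$$
\cW=\cW_2+\cW_3+\cW_4+\cdots,
$$
where the quadratic form $\cW_2$ is positive definite on symmetric matrices. The coefficients of $\cW_n$ are the elastic constants of order $n$. For an isotropic solid, $\cW_2(e)=\frac\lambda2(\tr e)^2+\mu|e|^2$.

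By a {\it wave of permanent form} we mean a solution $u(x-ct,y)$ of \eqref{E1} which is $2\pi$-periodic in $x$, of class $C^\infty$ up to the boundary, not constant on the boundary, and whose gradient decays exponentially as $y\to\infty$. The problem has no length scale, so the value of the period is irrelevant.

For the linearized isotropic equations, such waves were found by Rayleigh \cite{Ray}; see \cite{BL} for anisotropic solids. Their speed $c_R$ does not depend on the wavelength. Consequently, all the harmonics are in resonance, and the nonlinearity couples them however small the amplitude is. The resulting slow evolution is described by a nonlocal amplitude equation of Burgers type, derived by Kalyanasundaram \cite{Kal}, Lardner \cite{Lar}, Parker \cite{Par} and Hunter \cite{Hun}. Its local well-posedness is studied in \cite{Hun2}, and a rigorous theory of weakly nonlinear Rayleigh pulses was developed by Coulombel and Williams \cite{CW}.

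Whether some profile can escape this distortion is a question which goes back at least to Parker and Talbot \cite{PT}. They computed steady periodic profiles from truncations of the amplitude equation. Hamilton, Il'insky and Zabolotskaya \cite{HIZ} reached the opposite conclusion: in their computations, steady waves appeared only under artificial constraints on the spectrum. Much of the later work on steady waves therefore adds a coating or another source of dispersion; see \cite{FH} and the survey \cite{May}. To our knowledge, the existence of a wave of permanent form has not been proved for any homogeneous nonlinear material. The theorem of Crandall and Rabinowitz \cite{CR} does not apply, because the kernel of the linearized problem has infinite dimension.

The aim of this paper is to show that such waves exist. Our first result concerns isotropic solids. We denote by $r(y)e^{ix}$ the linear surface wave, normalized by $\int_0^\infty|r|^2dy=1$.

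\begin{theorem}\label{thm1}
There is a countable closed subset $\mathcal X$ of $]-1,\frac12[$ with the following property. Let $\cW^0$ be an isotropic energy whose Poisson ratio is not in $\mathcal X$. Then there exist an isotropic quartic form $P$, depending only on $\lambda$ and $\mu$, and a number $\delta_0>0$ such that, whenever
$$
\Lambda>\delta_0^{-3}\qquad\hbox{and}\qquad \frac1{\delta_0\Lambda}\le\varepsilon\le\sqrt{\frac{\delta_0}{\Lambda}},
$$
the material $\cW=\cW^0+\Lambda P$ carries a wave of permanent form with
$$
c^2=c_R^2+\Lambda\varepsilon^2,\qquad \Big\|\frac{\nabla u}{\varepsilon}-2\nabla\,\mathrm{Re}\big(r(y)e^{ix}\big)\Big\|_{L^\infty}\le C\Big(\Lambda\varepsilon^2+\frac1{\Lambda\varepsilon}\Big).
$$
\end{theorem}

The proof starts from a Lyapunov--Schmidt reduction, which leads to an equation $Q(f)=f$ for the profile $f$. We show that any nondegenerate solution of this equation gives rise to exact waves. This step is in the spirit of the theory of completely resonant wave equations, see for instance \cite{BP}, but here there are no small divisors. The real difficulty is to produce one nondegenerate solution. We choose $P$ so that $\cos x$ does not generate its third harmonic and so that $DQ$ is compact there. It remains to invert an infinite matrix which is not diagonally dominant in any evident way. We continue it analytically to an unphysical value of the Rayleigh speed, at which only three entries of $DQ$ on the higher harmonics survive.

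\begin{remark}
The third-order constants of $\cW^0$ are arbitrary. The proof also shows that the waves persist when $P$ is replaced by any sufficiently close quartic form, so no exact relation between the elastic constants is required.
\end{remark}

In Theorem \ref{thm1}, the amplitude is small but, for a given material, it stays away from zero. Our second result gives a true bifurcation from rest. It needs some anisotropy, which can be arbitrarily weak at the linear level.

\begin{theorem}\label{thm2}
Let $\mathcal V$ be a neighborhood of a positive definite isotropic quadratic form. There is a nonempty open set $\mathcal O$ of pairs $(\cW_2,\cW_3)$, with $\cW_2\in\mathcal V$, such that the following holds. For every energy $\cW$ with $(\cW_2,\cW_3)\in\mathcal O$, there exist $\delta_0>0$ and a continuous curve $(u_\delta)_{|\delta|<\delta_0}$ through $u_0=0$ such that, for $\delta\neq0$, $u_\delta$ is a wave of permanent form with
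$$
c^2=v_0+\delta,\qquad \|\nabla u_\delta-\delta H_\star\|_{L^\infty}\le C\delta^2 .
$$
Here $\sqrt{v_0}$ is the speed of linear surface waves, and $H_\star\neq0$ does not depend on $\delta$.
\end{theorem}

In this case $Q$ is quadratic, and it is determined by a function $K$ on $[0,1]$ which measures the interaction of two harmonics. An anisotropic surface wave has three decay rates instead of two. This leaves enough freedom to prescribe four zeros of $K$, and then the harmonics $1,2,3$ form an exact solution. The higher harmonics are again handled by analytic continuation. A last perturbation removes a degeneracy in the phases of the triad.

\begin{remark}
The set $\mathcal O$ is open in the space of all $21+56$ constants of orders two and three, and the higher constants are arbitrary. In both theorems, the surface displacement $u(\cdot,0)$ is real analytic, and $\nabla u$ is small, so that the deformation is injective and preserves the orientation.
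\end{remark}

\begin{remark}
We do not claim that every material carries such waves. In particular, we leave open whether a fixed isotropic material can carry them at arbitrarily small amplitude.
\end{remark}

{\bf Notation.} The symbol $\triangleq$ introduces a definition. The columns of a $3\times2$ matrix $H$ are $H^1$ and $H^2$, and $H:H'=\sum H_{ij}H'_{ij}$. Real multilinear forms are extended to complex arguments without conjugation. The letter $C$ stands for constants which may change from line to line.

\section{Preliminaries and reduction}

In this section we describe the linear waves, fix the function spaces, and reduce both theorems to the study of an amplitude equation.

\subsection{Linear surface waves}\label{sec-lin}
Set $W_2(H)=\cW_2(e(H))$ and write
$$
DW_2(H)=(C_{11}H^1+C_{12}H^2,\;C_{21}H^1+C_{22}H^2).
$$
The matrix $C_{22}$ is positive definite, and $C_{21}=C_{12}^T$. Consider on $H^1(\RR_+;\CC^3)$ the positive form
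$$
w\mapsto\int_0^\infty DW_2(iw,w'):\overline{(iw,w')}\,dy .
$$
After adding $\|w\|_{L^2}^2$, it is equivalent to $\|w\|_{H^1}^2$. It thus defines a self-adjoint operator in $L^2$. The essential spectrum of this operator begins at the number $v_\infty$, defined as the minimum over $\xi\in\RR$ of the lowest eigenvalue of
$$
\mathsf A(\xi)\triangleq C_{11}+\xi(C_{12}+C_{21})+\xi^2C_{22}.
$$
We call $\cW_2$ {\it admissible} if the operator has a simple eigenvalue $v_0<v_\infty$. We then fix a normalized eigenfunction $r$ and set
$$
G(y)\triangleq(ir,r'),\qquad LH\triangleq DW_2(H)-v_0(H^1,0).
$$
Thus $r(y)e^{ix}$ is the profile of a linear surface wave of speed $\sqrt{v_0}$.

By the perturbation theory of isolated eigenvalues \cite{Kato}, admissibility is an open condition, and $v_0$ and $r\in H^1$ can be chosen locally continuous in $\cW_2$. The function $r$ solves a constant coefficient system without purely imaginary exponents. Hence $G$ decays exponentially, and it depends continuously on $\cW_2$ in an exponentially weighted sup norm.

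Isotropic forms are admissible, with $v_0=c_R^2<v_\infty=\mu$. In this case we recall from \cite{Ray} that $r_3=0$ and that the numbers $0<s<p<1$ defined below satisfy
\begin{equation}\label{rayleigh}
p^2=1-\frac{c_R^2}{\lambda+2\mu},\qquad s^2=1-\frac{c_R^2}{\mu},\qquad 4ps=(1+s^2)^2 .
\end{equation}
For a suitable phase of $r$, and up to a common nonzero real factor, the strain $e=e(G)$ is given by
\begin{equation}\label{strain}
\begin{split}
e_{11}+e_{22}&=(1-p^2)e^{-py},\\
e_{11}-e_{22}&=(1+p^2)e^{-py}-(1+s^2)e^{-sy},\\
2e_{12}&=2ip\,(e^{-py}-e^{-sy}).
\end{split}
\end{equation}

\subsection{Function spaces}
The profiles belong to the real Banach space
$$
X=\Big\{f=\sum_{k\ne0}f_ke^{ikx};\ f_{-k}=\overline{f_k},\ \|f\|\triangleq\sum_{k\neq0}e^{|k|}|f_k|<\infty\Big\}.
$$
We set $X_0=\{f\in X;\ \mathrm{Im}f_1=0\}$, and we denote by $\pi_0$ the projection on $X_0$ along $\sin x$.

Fix an admissible $\cW_2$. Choose $b>0$ such that all the roots of $\det(\mathsf A(\xi)-v_0)$ satisfy $|\mathrm{Im}\,\xi|>2b$. The real functions $g=\sum_{k\in\ZZ}g_k(y)e^{ikx}$ with continuous coefficients and
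$$
\|g\|\triangleq\sum_{k\in\ZZ}e^{|k|}\sup_{y\ge0}e^{by}|g_k(y)|<\infty
$$
form a Banach algebra. We denote by $Y$ the space of $3\times2$ matrices with entries in this algebra.

We call $H\in Y$ a {\it gradient} if $H_k=(ikw_k,w_k')$ with $w_k\in C^1$, for every $k$. We call $\Sigma\in Y$ {\it equilibrated} if, for every $k$,
$$
ik\Sigma^1_k+(\Sigma^2_k)'=0,\qquad \Sigma_k^2(0)=0 .
$$
For such $H$ and $\Sigma$, an integration by parts gives
\begin{equation}\label{green}
\int_0^\infty\Sigma_k:\overline{H_k}\,dy=0,\qquad k\in\ZZ .
\end{equation}
For $k\geq1$, put $G_k(y)=G(ky)$ and $G_{-k}=\overline{G_k}$. We introduce the bounded operators $\cE,\cB:X\to Y$ and $\Pi:Y\to X$,
$$
\cE f=\sum_{k\neq0}f_kG_k(y)e^{ikx},\qquad \cB f=\big((\cE f)^1,0\big),\qquad (\Pi N)_k=|k|\int_0^\infty N_k:\overline{G_k}\,dy .
$$
Then $\cE f$ is a gradient, $L\cE f$ is equilibrated, and $\Pi\cB=\operatorname{Id}$ by the normalization of $r$.

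\begin{lemma}\label{lem-lin}
There is a bounded linear operator $\cS:Y\to Y$ such that, for every $N\in Y$, $\cS N$ is a gradient and $L\cS N+N-\cB\Pi N$ is equilibrated.
\end{lemma}

\begin{proof}
We begin with the mode $k=1$ and a continuous datum satisfying $|N(y)|\le e^{-b'y}$, where $0<b'\le b$. We look for $w$ such that $L(iw,w')+N$ is equilibrated. In terms of $w$ and the traction $\mathsf t=iC_{21}w+C_{22}w'+N^2$, this is a first order system in $\CC^6$ with constant coefficients. Its right-hand side is linear in $N$, and the boundary condition is $\mathsf t(0)=0$.

The exponents of the system are the numbers $i\xi$ with $\det(\mathsf A(\xi)-v_0)=0$. This polynomial is real, so three exponents have real part less than $-2b$ and three have real part greater than $2b$. Variation of constants gives a particular solution, linear in $N$ and bounded by $Ce^{-b'y}$, with $C$ independent of $b'$.

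Since $v_0$ is simple, the values $\mathsf t(0)$ of the decaying homogeneous solutions fill a plane of $\CC^3$. The boundary condition can therefore be met, with the same bound, for $N$ in a subspace of codimension at most one. By \eqref{green} and the symmetry of $L$, this subspace is contained in the hyperplane $\int_0^\infty N:\overline G\,dy=0$. Hence the two coincide.

For $k\ge1$, the change of variable $y\mapsto ky$ reduces the problem to the previous one with $b'=b/k$. The datum $(N-\cB\Pi N)_k$ satisfies the solvability condition, so we obtain a bound for $(ikw_k,w_k')$ which is uniform in $k$. Negative modes follow by conjugation. For $k=0$ we take $w_0'=-C_{22}^{-1}N_0^2$. Summing over $k$ ends the proof.
\end{proof}

\subsection{Reduction to the amplitude equation}
We look for a travelling wave with $\nabla u=\varepsilon H$ and $c^2=v_0+\delta$, where $\varepsilon\delta\neq0$. Set
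\begin{equation}\label{defR}
R(H)\triangleq\frac{W(\varepsilon H)-\varepsilon^2W_2(H)}{\varepsilon^2\delta}\cdot
\end{equation}
Then \eqref{E1} asks for a gradient $H$ such that
\begin{equation}\label{main}
\Sigma(H)\triangleq LH+\delta N(H)\quad\hbox{is equilibrated, where}\quad N(H)\triangleq DR(H)-(H^1,0).
\end{equation}
In this subsection, $R=\sum R_aH^a$ is any real power series without terms of degree less than three, and $\|R\|_\rho\triangleq\sum|R_a|\rho^{|a|}$. Its {\it amplitude map} is
$$
Q_R(f)\triangleq\Pi\,DR(\cE f).
$$

\begin{definition}
Let $Q:X\to X$ be a continuous polynomial map. A point $f_\star\in X_0$ is a regular fixed point of $Q$ if $Q(f_\star)=f_\star$, its first Fourier coefficient $f_{\star,1}$ is not zero, and $\pi_0(\operatorname{Id}-DQ(f_\star))$ is an isomorphism of $X_0$.
\end{definition}

\begin{proposition}\label{prop-red}
Let $f_\star$ be a regular fixed point of $Q$, and let $\mathbb B$ be the unit ball of $X$ centered at $f_\star$. There is $\eta>0$, depending only on $Q$ and $f_\star$, with the following property. Assume that $\cW_2$ is admissible and that $R_0$ is a polynomial with $\|Q_{R_0}-Q\|_{C^1(\mathbb B)}\le\eta$. Then there exist $\rho,\delta_1>0$ such that, for $|\delta|+\|R-R_0\|_\rho\le\delta_1$, problem \eqref{main} has a solution $H=\nabla U\in Y$ with the following properties.
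\begin{enumerate}
\item $H$ is Lipschitz in $(\delta,R)$. If $Q_{R_0}=Q$, it equals $\cE f_\star$ at $(0,R_0)$.
\item $U$ is $C^\infty$ up to the boundary, and $U(\cdot,0)$ is analytic and not constant.
\end{enumerate}
\end{proposition}

\begin{proof}
$\bullet$ {\it Elimination of the interior.} Since the entries of $Y$ form an algebra, the map $H\mapsto DR(H)$ has $C^2$ norm at most $C\|R\|_\rho$ on any given ball of $Y$, once $\rho$ is large. For $f\in\mathbb B$ and small $\delta$, the contraction principle gives a unique solution $H(f)$ close to $\cE f$ of
$$
H=\cE f+\delta\,\cS N(H).
$$
It is a gradient, and $\|H(\cdot)-\cE\|_{C^1(\mathbb B)}\le C|\delta|$. By Lemma \ref{lem-lin},
\begin{equation}\label{defect}
\Sigma(H(f))-\delta\,\cB\Phi(f)\quad\hbox{is equilibrated, where}\quad\Phi(f)\triangleq\Pi N(H(f)).
\end{equation}
As $\Pi\cB=\operatorname{Id}$, we have $\|\Phi-(Q-\operatorname{Id})\|_{C^1(\mathbb B)}\le\eta+C\delta_1$.

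$\bullet$ {\it The projected equation.} Let $J$ be the isomorphism $\pi_0(\operatorname{Id}-DQ(f_\star))$ of $X_0$. The map $f\mapsto f+J^{-1}\pi_0(Q(f)-f)$ fixes $f_\star$, and its differential vanishes there. It is thus $\frac14$-Lipschitz on a small ball of $X_0$ about $f_\star$, on which $|f_1|\geq\frac12|f_{\star,1}|$. If $\eta$ and then $\delta_1$ are small, $f\mapsto f+J^{-1}\pi_0\Phi(f)$ is a contraction of this ball. Its fixed point $f$ is Lipschitz in $(\delta,R)$ and satisfies $\Phi(f)=m\sin x$ for some $m\in\RR$. We take $H=H(f)$, and (1) follows.

$\bullet$ {\it The remaining equation.} The matrix $\Sigma(H)$ is the differential of the scalar function $\frac12LH:H+\delta(R(H)-\frac12|H^1|^2)$. Therefore $\Sigma(H):\partial_xH$ is an $x$-derivative, and its integral over a period vanishes. We test \eqref{defect} with $\partial_xH$, using \eqref{green} for each mode. This gives
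$$
0=\delta m\sum_{k=\pm1}\int_0^\infty(\cB\sin x)_k:\overline{ikH_k}\,dy=\delta m\big(-f_1+O(\delta)\big).
$$
Hence $\delta m=0$, and $H$ solves \eqref{main}.

$\bullet$ {\it Regularity.} By the definition of $Y$, the matrix $H$ is analytic in $x$ and all its $x$-derivatives are continuous. Since $C_{22}$ is invertible and $\delta$ is small, $H\mapsto Z=(H^1,\Sigma^2(H))$ is an analytic change of variables on a ball containing the values of $H$. The relations $\partial_yH^1=\partial_xH^2$ and $\partial_y\Sigma^2=-\partial_x\Sigma^1$ take the form $\partial_yZ=\partial_xF(Z)$ with $F$ analytic. By induction on the number of $y$-derivatives, $Z$ is $C^\infty$ up to the boundary.

Finally, the first Fourier coefficient of $U(\cdot,0)$ is $f_1r(0)+O(\delta)$. We have $r(0)\neq0$, since otherwise $r$ would have zero Cauchy data. This proves (2).
\end{proof}

\subsection{The analytic Fredholm theorem}
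We shall use twice the following classical result, see \cite[Chapter VII, Theorem 1.9]{Kato}.

\begin{theorem}\label{AF}
Let $z\mapsto T(z)$ be a holomorphic family of compact operators on a complex Banach space, defined on a connected open set $\mathcal D\subset\CC$. If $\operatorname{Id}-T(z)$ is invertible at one point, then it is invertible outside a set which has no accumulation point in $\mathcal D$.
\end{theorem}

In our applications, $\mathcal D$ is the complement of a countable closed set, and is therefore connected. The operators are band matrices acting on sequences with the norm $\sum e^{k}|g_k|$. For a fixed band width, the norm of such an operator is bounded by a constant times the supremum of its entries. It is compact when the entries tend to zero at infinity.

\section{Isotropic materials}

This section contains the proof of Theorem \ref{thm1}. We select a quartic form for which $2\cos x$ is a fixed point of the amplitude map, and we show that this fixed point is regular.

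\subsection{Amplitude equation}
Set $S=s^2$ and $\theta=s/p$. By \eqref{rayleigh},
\begin{equation}\label{param}
\theta=\frac{4S}{(1+S)^2},\qquad p^2=\frac{(1+S)^4}{16S}\cdot
\end{equation}
We use the invariants $d=\tr e$ and $q=2\tr e^2-(\tr e)^2$. For a plane strain, $q=(e_{11}-e_{22})^2+4e_{12}^2$. The form $P$ will be a linear combination of $d^4$, $d^2q$ and $q^2$.

Let us take $py$ as the new depth variable and write $A=e^{-y}$, $B=e^{-\theta y}$. By \eqref{strain}, the trace of $e(G_k)$ is a fixed real multiple of $A^{|k|}$. Likewise, the polar form of $q$, evaluated on $e(G_k)$ and $e(G_l)$, is a fixed real multiple of
$$
[k,l]\triangleq\frac98\Big(a_ka_l-4p^2\sgn(kl)\big(A^{|k|}-B^{|k|}\big)\big(A^{|l|}-B^{|l|}\big)\Big),
$$
where $a_k=(1+p^2)A^{|k|}-(1+S)B^{|k|}$. The factor $\frac98$ only simplifies later computations. We use the same formula when an index is zero. For integers $k_1,\dots,k_4$ with $\mathsf n=\sum|k_j|>0$, we define
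\begin{equation}\label{Gamma}
\begin{split}
\Gamma(k_1,k_2,k_3,k_4)\triangleq\int_0^\infty\Big\{&\alpha A^{\mathsf n}+\frac\beta6\sum_{i<j}[k_i,k_j]A^{\mathsf n-|k_i|-|k_j|}\\
&+\frac\gamma3\big([k_1,k_2][k_3,k_4]+[k_1,k_3][k_2,k_4]+[k_1,k_4][k_2,k_3]\big)\Big\}dy .
\end{split}
\end{equation}
This function is symmetric, and it is unchanged when all the signs are reversed. The integrand is the polar form of a combination of $d^4$, $d^2q$, $q^2$. Consequently, for every $(\alpha,\beta,\gamma)\in\RR^3$ there is an isotropic quartic form $P$ such that the amplitude map of $R_0(H)=P(e(H))$ is
\begin{equation}\label{Q4}
Q(f)_k=4k\sum_{k_1+k_2+k_3=k}\Gamma(k_1,k_2,k_3,-k)f_{k_1}f_{k_2}f_{k_3},\qquad k\ge1 .
\end{equation}
All the integrals are computed from the rule
\begin{equation}\label{rule}
\int_0^\infty A^mB^n\,dy=\frac1{m+n\theta}\cdot
\end{equation}
Together with \eqref{param}, this makes the coefficients of $\alpha,\beta,\gamma$ in \eqref{Gamma} rational functions of $S$. We shall regard them as such for complex $S$. We shall need the quantities
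$$
\Gamma_k\triangleq\Gamma(1,-1,k,-k),\qquad\Delta_k\triangleq\Gamma(1,1,k,-k-2),\qquad\sigma\triangleq\Gamma(0,0,1,-1).
$$

\begin{lemma}\label{lem-P}
There are real rational functions $\alpha,\beta,\gamma$ of $S$, without poles where $S\notin\{0,-1\}$ and the coefficients of $\sigma$ and $\Delta_1$ are finite, such that
\begin{equation}\label{cond}
\sigma=\Delta_1=0,\qquad\hbox{and}\qquad(\alpha,\beta,\gamma)=\Big(208,\,29,\,\frac{49}{16}\Big)\quad\hbox{at }S=-3 .
\end{equation}
\end{lemma}

\begin{proof}
At $S=-3$ we have $\theta=-3$ and $p^2=-\frac13$, whence
\begin{equation}\label{bracket}
[k,l]=\begin{cases}2A^{|k|+|l|}+6B^{|k|+|l|},&kl\ge0,\\
-A^{|k|+|l|}+3A^{|k|}B^{|l|}+3B^{|k|}A^{|l|}+3B^{|k|+|l|},&kl<0.\end{cases}
\end{equation}
We write $\int$ for the linear rule $A^mB^n\mapsto1/(m-3n)$. Then $[0,0]=8$ and
$$
\int A^2=\frac12,\qquad\int[1,-1]=-4,\qquad\int[0,1]A=-2,\qquad\int[0,1]^2=-16 .
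$$
It follows that
$$
\sigma=\frac\alpha2+\frac\beta6(4-4-8)+\frac\gamma3(-32-32)=\frac12\alpha-\frac43\beta-\frac{64}3\gamma .
$$
Similarly,
$$
\int[1,1]A^4=-\frac83,\qquad\int[1,-3]A^2=\frac8{15},\qquad\int[1,-3]B^2=-\frac8{21},
$$
and therefore
$$
\Delta_1=\frac\alpha6+\frac\beta2\Big(-\frac83+\frac8{15}\Big)+\gamma\Big(\frac{16}{15}-\frac{16}7\Big)=\frac16\alpha-\frac{16}{15}\beta-\frac{128}{105}\gamma .
$$
These two linear forms are independent, and both vanish at $(208,29,\frac{49}{16})$. For general $S$, we define $(\alpha,\beta,\gamma)$ as the cross product of the coefficient vectors of $\sigma$ and $\Delta_1$, multiplied by the appropriate constant.
\end{proof}

From now on $\alpha,\beta,\gamma$ are given by this lemma, so that $\Gamma_k$ and $\Delta_k$ are rational functions of $S$.

\subsection{Structure of the linearized operator}\label{sec-str}
Let $S\in]0,1[$ come from an isotropic material, and assume that $\Gamma_1(S)\ne0$. We divide $P$ by $12\Gamma_1$. Since $\Delta_1=0$, formula \eqref{Q4} shows that $Q$ preserves the plane of first harmonics, where it acts by $f_1\mapsto|f_1|^2f_1$. Hence $f_\star=2\cos x$ is a fixed point.

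The condition $\Delta_1=0$ also decouples the first harmonic from the others in $DQ(f_\star)$. For real $g_1$, the operator $\operatorname{Id}-DQ(f_\star)$ multiplies $g_1$ by $-2$. On the sequence $(g_k)_{k\ge2}$, the operator $DQ(f_\star)$ acts by
\begin{equation}\label{Kop}
(\cK g)_k=\frac k{\Gamma_1}\big(\Delta_{k-2}\,g_{k-2}+2\Gamma_k\,g_k+\Delta_k\,g_{k+2}\big),
\end{equation}
where the first term is absent for $k=2,3$. Thus $f_\star$ is regular as soon as $\operatorname{Id}-\cK$ is invertible.

\subsection{Spectral study}

\begin{proposition}\label{prop-iso}
For $S$ outside a countable closed subset of $]0,1[$, we have $\Gamma_1(S)\neq0$ and the operator $\operatorname{Id}-\cK(S)$ is invertible.
\end{proposition}

\begin{proof}
$\bullet$ {\it Compactness.} Each of $\Gamma_k$ and $\Delta_k$ is a sum of a fixed number of terms \eqref{rule}, with coefficients independent of $k\geq1$. In each term,
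$$
(m,n)=k(m_0,n_0)+O(1),\qquad (m_0,n_0)\in\{(2,0),(1,1),(0,2)\}.
$$
Let $\mathcal P$ consist of $0$, $-1$ and all the numbers $-m/n$ which occur. Its only finite accumulation points are $0$ and $-1$. Locally uniformly on the set where $S\notin\{0,-1\}$ and $\theta(S)\notin\mathcal P$, we have
$$
\frac k{m+n\theta}\longrightarrow\frac1{m_0+n_0\theta}\qquad\hbox{as }k\to\infty.
$$
This limit amounts to replacing the first two indices by $0$ and the last two by $1,-1$. So $k\Gamma_k$ and $k\Delta_k$ both tend to $\sigma=0$.

We shall see below that $\Gamma_1\not\equiv0$. It follows that $\cK$ is a holomorphic family of compact operators on
$$
\mathcal D=\big\{S\in\CC\setminus\{0,-1\};\ \theta(S)\notin\mathcal P,\ \Gamma_1(S)\ne0\big\},
$$
whose complement is closed and countable. By Theorem \ref{AF}, it is enough to find one point of $\mathcal D$ where $\operatorname{Id}-\cK$ is invertible.

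$\bullet$ {\it The poles at $S=-3$.} A term \eqref{rule} is singular at $\theta=-3$ exactly when $m=3n$. This means that the indices which carry a power of $B$ account for one quarter of the sum $\mathsf n$. For $\Gamma_k$, we need a sub-sum of $1,1,k,k$ equal to $\frac{k+1}2$, which forces $k\in\{1,3\}$. For $\Delta_k$, we need a sub-sum of $1,1,k,k+2$ equal to $\frac{k+2}2$, which forces $k=2$. Since $-3$ is isolated in $\mathcal P$, all the other numbers $k\Gamma_k$ and $k\Delta_k$ are bounded near $S=-3$, uniformly in $k$.

We read the singular terms from \eqref{Gamma} and \eqref{bracket}. In $\Gamma_1$, the coefficient of $A^3B$ is
$$
\frac\beta6\cdot4\cdot6+\frac\gamma3\cdot2\cdot(-12)=4\beta-8\gamma .
$$
In $\Gamma_3$, the coefficient of $A^6B^2$ is
$$
\frac\beta6\cdot3+\frac\gamma3(-3+0+9)=\frac\beta2+2\gamma .
$$
In $\Delta_2$, the factor $B^2$ comes either from the two indices $1$ or from the index $2$. The coefficient of $A^6B^2$ is accordingly
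$$
(\beta-2\gamma)+\Big(\frac\beta2+2\gamma\Big)=\frac32\beta .
$$
By \eqref{rule} and \eqref{cond}, we obtain, as $S\to-3$,
$$
(\theta+3)\Gamma_1\to\frac{183}2,\qquad(\theta+3)\Gamma_3\to\frac{165}{16},\qquad(\theta+3)\Delta_2\to\frac{87}4\cdot
$$
In particular $\Gamma_1\not\equiv0$, and $\mathcal D$ contains a punctured neighborhood of $-3$. By \eqref{Kop}, $\cK(S)$ converges in norm to a matrix whose only nonzero entries are
$$
\cK_{33}=\frac{165}{244},\qquad\cK_{24}=\frac{29}{61},\qquad\cK_{42}=\frac{58}{61}\cdot
$$
Since $\cK_{33}\neq1$ and $\cK_{24}\cK_{42}\ne1$, the operator $\operatorname{Id}-\cK(S)$ is invertible for $S\neq-3$ close to $-3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The number $S$ depends continuously on the Poisson ratio. It also determines it, because $\mu/(\lambda+2\mu)=(1-p^2)/(1-S)$. The exceptional values in Proposition \ref{prop-iso} therefore correspond to a countable closed set $\mathcal X$ of Poisson ratios.

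Outside $\mathcal X$, we take $P$ as in Subsection \ref{sec-str}. Then $2\cos x$ is a regular fixed point of $Q_{R_0}$, where $R_0(H)=P(e(H))$. Let $\cW=\cW^0+\Lambda P$ and $\delta=\Lambda\varepsilon^2$. For fixed $\rho$ and small $\varepsilon$, the series \eqref{defR} satisfies
$$
\|R-R_0\|_\rho\le C\,\frac{\varepsilon^3+\Lambda\varepsilon^5}{\Lambda\varepsilon^4}=C\Big(\frac1{\Lambda\varepsilon}+\varepsilon\Big).
$$
In the range of the theorem we have $\delta\le\delta_0$, $1/(\Lambda\varepsilon)\le\delta_0$ and $\varepsilon\le\delta_0\delta$. For small $\delta_0$, Proposition \ref{prop-red} gives a solution $H=\nabla U$ of \eqref{main} with
$$
\|H-\cE(2\cos x)\|\le C\Big(\Lambda\varepsilon^2+\frac1{\Lambda\varepsilon}\Big).
$$
The function $u=\varepsilon U$ is the required wave. \qed

\section{Anisotropic materials}

We now turn to Theorem \ref{thm2}. We first construct a regular fixed point for a family of model kernels. We then show that these kernels come from elastic materials.

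\subsection{Amplitude equation}
Let $R_0(H)=\frac13\mathcal T(H,H,H)$, where $\mathcal T$ is a real symmetric trilinear form. Its {\it kernel} is the function
\begin{equation}\label{kernel}
K(\xi)\triangleq\int_0^\infty\mathcal T\big(G(\xi y),G((1-\xi)y),\overline{G(y)}\big)dy,\qquad\xi\in[0,1].
\end{equation}
It satisfies $K(\xi)=K(1-\xi)$. Rescaling $y$ in each term of $Q_{R_0}$, we find $Q_{R_0}=Q^K$, where
\begin{equation}\label{Q3}
Q^K(f)_k\triangleq\sum_{0<l<k}K\Big(\frac lk\Big)f_lf_{k-l}+2\sum_{l>k}\frac kl\,\overline{K\Big(\frac kl\Big)}\,f_l\,\overline{f_{l-k}},\qquad k\ge1 .
\end{equation}
For any bounded symmetric $K$, this is a quadratic map on $X$ of norm at most $C\|K\|_{L^\infty}$. With respect to the scalar product $\langle f,g\rangle=\sum_{k\neq0}f_k\overline{g_k}/|k|$, it is the gradient of
\begin{equation}\label{energy}
\mathcal J^K(f)=2\,\mathrm{Re}\sum_{l,m\ge1}\frac1{l+m}K\Big(\frac l{l+m}\Big)f_lf_m\overline{f_{l+m}} .
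\end{equation}

We introduce the variable $w=\xi(1-\xi)$ and the functions
$$
h(z)=\frac{2(1+z)}{(1-z)^2},\qquad V(w)=w\Big(w-\frac14\Big)\Big(w-\frac3{16}\Big)\Big(w-\frac6{25}\Big).
$$
For $\theta,\zeta\in]0,1[$, the model kernel is
\begin{equation}\label{model}
K_{\theta,\zeta}(\xi)\triangleq\frac{V(w)}{V(2/9)}\prod_{j=1}^4\frac{2/9+h_j}{w+h_j},\qquad(h_1,\dots,h_4)=\big(h(\theta),h(1/\theta),h(\zeta),h(1/\zeta)\big).
\end{equation}
It is real, and it satisfies
\begin{equation}\label{zeros}
K(0)=K\Big(\frac12\Big)=K\Big(\frac14\Big)=K\Big(\frac25\Big)=0,\qquad K\Big(\frac13\Big)=1 .
\end{equation}
Thus, among the interactions of two harmonics $l,m\in\{1,2,3\}$ with $l+m$, only $1+2=3$ survives. On functions supported by these three harmonics, the equation $Q^K(f)=f$ becomes
\begin{equation}\label{triad}
f_1=\frac23f_3\overline{f_2},\qquad f_2=\frac43f_3\overline{f_1},\qquad f_3=2f_1f_2 .
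\end{equation}
We obtain the exact fixed point $f^0$ given by
$$
f^0_1=\sqrt{3/8},\qquad f^0_2=\sqrt{3/4},\qquad f^0_3=\sqrt{9/8},\qquad f_k^0=0\quad\hbox{for }k\ge4 .
$$

\subsection{Structure of the linearized operator}\label{sec-str2}
By \eqref{zeros}, the operator $DQ^K(f^0)$ does not couple the modes $k\le3$ with the modes $k\ge4$.

For the low modes, we write the perturbation as $g_j=f_j^0(m_j+i\phi_j)$. The linearization of \eqref{triad} reads
$$
m_1=m_3+m_2,\qquad m_2=m_3+m_1,\qquad m_3=m_1+m_2,\qquad\phi_3=\phi_1+\phi_2 .
$$
The last relation is produced by each of the three equations, so it is not lost under $\pi_0$. The first three force $m_j=0$. On the low modes of $X_0$, where $\phi_1=0$, the kernel of $\pi_0(\operatorname{Id}-DQ^K(f^0))$ is therefore spanned by $\mathcal Zf^0$, where
$$
(\mathcal Zf)_2=if_2,\qquad(\mathcal Zf)_3=if_3,\qquad(\mathcal Zf)_k=0\quad\hbox{for the other }k\ge1 .
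$$

On the sequence $(g_k)_{k\ge4}$, the operator $DQ^K(f^0)$ acts by the band matrix $\cM=\cM(\theta,\zeta)$,
$$
(\cM g)_k=2\sum_{j=1}^3f_j^0\Big[K\Big(\frac jk\Big)g_{k-j}+\frac k{k+j}K\Big(\frac j{k+j}\Big)g_{k+j}\Big],
$$
where the terms with $k-j\le3$ are absent. It is compact because $K(0)=0$.

\subsection{Spectral study}

\begin{lemma}\label{lem-high}
Fix $\theta\in]0,1[$. Then $\operatorname{Id}-\cM(\theta,\zeta)$ is invertible for all $\zeta\ne\theta$ close enough to $\theta$.
\end{lemma}

\begin{proof}
The matrix $\cM$ involves the function \eqref{model} only at the points $w$ of the compact set
$$
\mathcal U=\{0\}\cup\Big\{\frac{jn}{(j+n)^2};\ 1\le j\le3,\ n\ge4\Big\},
$$
whose only accumulation point is $0$. So $\zeta\mapsto\cM(\theta,\zeta)$ extends to a holomorphic family of compact operators on
$$
\mathcal D'=\big\{\zeta\in\CC\setminus\{0,1\};\ -h(\zeta)\notin\mathcal U,\ -h(1/\zeta)\notin\mathcal U\big\}.
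$$
This set contains $]0,1[$, and its complement is closed and countable.

Let $\zeta\to-2$. Then $h(\zeta)\to-\frac29$ and $h(1/\zeta)\to\frac49$. The function \eqref{model} remains equal to $1$ at $w=\frac29$, and it tends to $0$ uniformly on the rest of $\mathcal U$. The value $\frac29$ corresponds to $(j,n)=(2,4)$ and $(3,6)$. Hence $\cM$ converges in norm to the finite rank operator given by
$$
(\cM g)_4=\frac43f_2^0g_6,\qquad(\cM g)_6=2f_2^0g_4+\frac43f_3^0g_9,\qquad(\cM g)_9=2f_3^0g_6,
$$
the other components being zero. A fixed vector of this operator satisfies
$$
g_6=\frac83\big((f_2^0)^2+(f_3^0)^2\big)g_6=5g_6,
$$
so it vanishes. Therefore $\operatorname{Id}-\cM$ is invertible at the points of $\mathcal D'$ close to $-2$. By Theorem \ref{AF}, the exceptional values of $\zeta$ cannot accumulate at $\theta\in\mathcal D'$.
\end{proof}

The remaining kernel element $\mathcal Zf^0$ is removed by adding a small constant to $K$.

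\begin{proposition}\label{prop-triad}
Let $\theta,\zeta\in]0,1[$ be such that $\operatorname{Id}-\cM(\theta,\zeta)$ is invertible. Then, for every small $\tau\ne0$, the map $Q_\tau\triangleq Q^{K_{\theta,\zeta}+\tau}$ has a regular fixed point.
\end{proposition}

\begin{proof}
The kernel is real, so $Q_\tau$ preserves the subspace of functions with real Fourier coefficients. By Subsection \ref{sec-str2}, $\operatorname{Id}-DQ_0(f^0)$ is invertible on this subspace. The implicit function theorem gives fixed points $f^\tau=f^0+O(\tau)$ with real coefficients.

The operators $J_\tau=\pi_0(\operatorname{Id}-DQ_\tau(f^\tau))$ on $X_0$ converge in norm to $J_0$, which is Fredholm of index zero with kernel $\RR\mathcal Zf^0$. It is thus enough to show that $J_\tau$ is injective for small $\tau\neq0$. If not, there are nonzero numbers $\tau\to0$ and vectors $g^\tau\in\operatorname{Ker}J_\tau$ which, after normalization, converge to $\mathcal Zf^0$.

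Consider the cubic form
$$
\psi_\tau(f)\triangleq\langle Q_\tau(f)-f,\mathcal Zf\rangle=\psi_0(f)+\tau\varphi(f).
$$
Since $\langle f,\mathcal Zf\rangle=0$, we have
$$
\psi_0(f)=D\mathcal J^{K_{\theta,\zeta}}(f)\mathcal Zf,\qquad\varphi(f)=D\mathcal J^{1}(f)\mathcal Zf,
$$
where $\mathcal J^1$ corresponds to the constant kernel $1$. As $f^\tau$ is a fixed point and $\mathcal Zf^\tau$ is orthogonal to $\sin x$,
\begin{equation}\label{contr}
D\psi_\tau(f^\tau)g^\tau=-\langle J_\tau g^\tau,\mathcal Zf^\tau\rangle=0 .
\end{equation}

We now evaluate the left-hand side in another way. By \eqref{zeros}, the only monomial of $\mathcal J^{K_{\theta,\zeta}}$ with $l,m\le3$ is $f_1f_2\overline{f_3}$, and it is invariant under the flow of $\mathcal Z$. So every monomial of $\psi_0$ contains at least two coefficients of index $k\geq4$. These components are $O(\tau)$ in $f^\tau$ and $o(1)$ in $g^\tau$. Hence $D\psi_0(f^\tau)g^\tau=o(\tau)$. On the other hand, \eqref{energy} gives
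$$
\mathcal J^1(e^{\phi\mathcal Z}f^0)=\mathrm{const}+(f_1^0)^2f_2^0\cos\phi,
$$
so that $D\varphi(f^0)\mathcal Zf^0=-(f_1^0)^2f_2^0$. Altogether,
$$
D\psi_\tau(f^\tau)g^\tau=-\tau(f_1^0)^2f_2^0+o(\tau),
$$
which contradicts \eqref{contr}.
\end{proof}

\subsection{Construction of the materials}
For small parameters $\kappa>0$ and $\chi$, consider the positive definite form
\begin{equation}\label{W2}
\cW_2(e)=\frac\lambda2(\tr e)^2+\mu|e|^2+2\kappa\,e_{13}^2+2\chi\,e_{23}(e_{11}+e_{22}).
\end{equation}
It is admissible by Subsection \ref{sec-lin}. For $\chi=0$, the third component decouples, and the surface wave is the Rayleigh wave \eqref{strain}.

\begin{lemma}\label{lem-forms}
Fix a small $\kappa>0$, and let $\chi\ne0$ be small enough. Then, for a suitable phase of $r$, there are real linear forms $\ell_1,\ell_2,\ell_3$ on symmetric matrices and positive numbers $p_1,p_2,p_3$ such that
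$$
\ell_a\big(e(G(y))\big)=e^{-p_ay},\qquad a=1,2,3 .
$$
Moreover, $(p_1,p_2,p_3)\to\big(p,s,\sqrt{s^2+\kappa/\mu}\,\big)$ as $\chi\to0$.
\end{lemma}

\begin{proof}
The form \eqref{W2} is invariant under the reflection $x\mapsto-x$. As $v_0$ is simple, we can take $r_1$ imaginary and $r_2,r_3$ real. The components $e_{11}=ir_1$, $e_{22}=r_2'$ and $e_{23}=\frac12r_3'$ of $e(G)$ are then real. It is enough to show that they span the same space as three exponentials $e^{-p_ay}$.

Let $u=r(y)e^{ix}$, $\mathbf u=(u_1,u_2)$, $d=\operatorname{div}\mathbf u$ and $\omega=\operatorname{curl}\mathbf u$. The linear equations are
\begin{equation}\label{linsys}
\begin{split}
(\lambda+2\mu)\nabla d+\mu\nabla^\perp\omega+\chi\nabla\partial_yu_3&=v_0\partial_x^2\mathbf u=-v_0\mathbf u,\\
\partial_y(\mu\partial_yu_3+\chi d)&=(\mu+\kappa-v_0)u_3 .
\end{split}
\end{equation}
The curl of the first equation shows that $\omega$ is a multiple of $e^{ix-p_2y}$, with $p_2^2=1-v_0/\mu$. Its divergence and the second equation form a closed system for $(d,u_3)$. The squares of the decay rates of this system are the roots $z$ of
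$$
\big((\lambda+2\mu)(z-1)+v_0\big)\big(\mu z-\mu-\kappa+v_0\big)=\chi^2z(z-1).
$$
For $\chi=0$, the roots are the distinct positive numbers $p^2$ and $s^2+\kappa/\mu$. For small $\chi$, we get nearby positive roots $p_1^2$ and $p_3^2$. Omitting the factor $e^{ix}$, we see that $d$ and $r_3$ are combinations of $e^{-p_1y}$ and $e^{-p_3y}$. By \eqref{linsys}, $r_1$ and $r_2$ are combinations of the three exponentials.

By continuity from \eqref{strain}, we have $d(0)\ne0$, and the coefficient of $e^{-p_2y}$ in $e_{11}$ is not zero. The traction $\mathsf t_3=\mu r_3'+\chi d$ vanishes at $y=0$. It does not vanish identically, since otherwise \eqref{linsys} would give $r_3=0$ and then $\chi d=0$. Hence $d$ and $\mathsf t_3$ are independent, and they span the same space as $e^{-p_1y}$ and $e^{-p_3y}$. Adding $e_{11}$ produces $e^{-p_2y}$.
\end{proof}

\begin{lemma}\label{lem-real}
In the setting of Lemma \ref{lem-forms}, put $\theta=p_2/p_1$ and $\zeta=p_3/p_1$. For every $\tau\in\RR$, there is a real cubic form $T$ on symmetric matrices such that $T(e(H))$ has kernel $K_{\theta,\zeta}+\tau$.
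\end{lemma}

\begin{proof}
By \eqref{kernel}, the kernel of $\ell_a^2\ell_b$ is
\begin{align*}
&\frac1{p_a+p_b}+\frac1{p_a\xi+p_b(1-\xi)+p_a}+\frac1{p_b\xi+p_a(1-\xi)+p_a}\\
&\qquad=\frac1{p_a+p_b}+\frac{3p_a+p_b}{2p_a(p_a+p_b)+(p_a-p_b)^2w}\cdot
\end{align*}
For $a=b$, this is a nonzero constant. For $a\ne b$, it is a constant plus a nonzero multiple of $1/(w+h(p_b/p_a))$. So the kernels of
$$
\ell_1^3,\qquad\ell_1^2\ell_2,\qquad\ell_2^2\ell_1,\qquad\ell_1^2\ell_3,\qquad\ell_3^2\ell_1
$$
span the same real space as $1$ and the four functions $1/(w+h_j)$.

The functions $h(z)$ and $h(1/z)=zh(z)$ are increasing on $]0,1[$, and $\zeta$ is slightly larger than $\theta$. Thus $h_2<h_4<h_1<h_3$. The rational function \eqref{model} of $w$ is bounded at infinity and has these four simple poles. Its partial fraction expansion gives the form $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
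By Lemma \ref{lem-high}, we can fix a small $\kappa>0$ such that $\operatorname{Id}-\cM$ is invertible at
$$
(\theta,\zeta)=\Big(\frac sp,\ \frac{\sqrt{s^2+\kappa/\mu}}p\Big).
$$
By continuity, it remains invertible at $(p_2/p_1,p_3/p_1)$ for a small $\chi\ne0$. We may assume that the form \eqref{W2}, denoted now by $\cW_2^\star$, lies in the interior of $\mathcal V$. Proposition \ref{prop-triad} and Lemma \ref{lem-real} provide a cubic form $T$ whose amplitude map $Q$ has a regular fixed point. Let $\eta$ be the corresponding constant of Proposition \ref{prop-red}.

For any energy $\cW$, the cubic part of $W$ is
$$
W_3(H)=\cW_3(e(H))+\frac12D\cW_2(e(H)):H^TH .
$$
Take $(\cW_2,\cW_3)=(\cW_2^\star,\Lambda T)$ and $R_0=W_3/\Lambda$. Then $R_0=T(e(\cdot))+O(1/\Lambda)$, and we fix $\Lambda$ so large that
\begin{equation}\label{close}
\|Q_{R_0}-Q\|_{C^1(\mathbb B)}<\eta .
\end{equation}
By Subsection \ref{sec-lin} and \eqref{kernel}, the kernel of $W_3/\Lambda$ depends continuously on $(\cW_2,\cW_3)$ in the sup norm. So admissibility and \eqref{close} hold on an open neighborhood $\mathcal O$ of $(\cW_2^\star,\Lambda T)$, on which $\cW_2\in\mathcal V$.

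Let $\cW$ be an energy with $(\cW_2,\cW_3)\in\mathcal O$, and put $\varepsilon=\delta/\Lambda$. For fixed $\rho$ and small $\delta$, the series \eqref{defR} is Lipschitz in $\delta$ for the norm $\|\cdot\|_\rho$, and it reduces to $R_0=W_3/\Lambda$ at $\delta=0$. Proposition \ref{prop-red} gives a Lipschitz curve $\delta\mapsto H_\delta=\nabla U_\delta$ of solutions of \eqref{main}, with $H_0\neq0$. We normalize $U_\delta$ to have zero mean on the boundary. The functions $u_\delta=\delta U_\delta/\Lambda$ then have all the stated properties, with $H_\star=H_0/\Lambda$. \qed

\end{document}
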